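# The principal trace formula for locally trace class paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D=\frac{d}{dx}+A(x)$, where the operators $A(x)$ are self-adjoint. We prove the principal trace formula and Pushnitski's formula for $D$ under a weak continuity condition and a trace class condition that is local in energy. We require no Sobolev-scale regularity, no polynomial summability and no common domain. For straight-line paths on a common domain, our condition is necessary and sufficient for the endpoints to have a spectral shift function. As an application, the Witten index of the massless Dirac model in dimension $d\ge3$ exists for rough potentials and lies in $\frac12\mathbb Z$.

## 1. Introduction

Let $\mathcal H$ be a separable Hilbert space, with inner product linear in the second variable. We write $\mathcal S_1$ for the trace class, $\|\cdot\|_1$ for its norm, and $P_R(A)=1_{[-R,R]}(A)$. Given self-adjoint operators $A(x)$, $x\in\mathbb R$, let $\mathbf A$ be multiplication by $A(x)$ in $L^2(\mathbb R;\mathcal H)$. Put
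$$D=\tfrac{d}{dx}+\mathbf A\ \text{ on }\ \mathcal W=H^1(\mathbb R;\mathcal H)\cap\operatorname{dom}\mathbf A,\qquad H_1=D^*D,\quad H_2=DD^*.$$
The Witten index is $W(D)=\lim_{t\to\infty}\operatorname{tr}(e^{-tH_1}-e^{-tH_2})$, when this limit exists.

### 1.1. Known results

If the path has endpoints $A_\pm$, and $A_s=A_-+s(A_+-A_-)$, the principal trace formula reads
$$\operatorname{tr}(e^{-tH_1}-e^{-tH_2})=\sqrt{t/\pi}\int_0^1\operatorname{tr}\big(e^{-tA_s^2/2}(A_+-A_-)e^{-tA_s^2/2}\big)\,ds. \tag{1.1}$$

* Pushnitski [P] proved its resolvent version when $\int\|A'\|_1<\infty$. Gesztesy, Latushkin, Makarov, Sukochev and Tomilov [GLMST] weakened this to $\int\|A'(A_--i)^{-1}\|_1<\infty$. The Witten index in that setting is treated in [CGPST].

* Carey, Levitina, Potapov and Sukochev [CLPS, Theorem 6.4] proved (1.1) for bounded perturbations with $\int\|A'\|<\infty$ and $\int\|A'(A_-+i)^{-p-1}\|_1<\infty$. They also assume a second trace class condition, in $L^2(\mathbb R;\mathcal H)$, and the boundedness of iterated commutators up to order $2\lceil p/2\rceil-1$.

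* The most general result I know for unbounded perturbations is due to Fürst and Kevo [FK, Theorem 1.1]. They allow perturbations of the same order as $A_-$, and replace the segment in (1.1) by an inscribed polygon. Put $\langle A\rangle=(1+A^2)^{1/2}$ and $\mathcal H^s=\operatorname{dom}\langle A_-\rangle^s$. For some $\alpha>1$ they assume $\int\|\langle A_-\rangle^{-1/2}A'\langle A_-\rangle^{1/2-\alpha}\|_1<\infty$. They also require $\operatorname{dom}\langle A(x)\rangle^\alpha=\mathcal H^\alpha$ with uniformly equivalent norms, and regularity of $A(x):\mathcal H^{s+1}\to\mathcal H^s$ for $0\le s\le\alpha-1$.

All these results need a fixed domain and polynomial summability. Beyond the relatively trace class case, they also need smoothness that increases with the summability exponent. We remove all three requirements.

### 1.2. The main theorem

We use two hypotheses.

**(T)** For each $g\in C_c^\infty(\mathbb R)$ there is $\dot g\in L^1(\mathbb R;\mathcal S_1)$ such that $g(A(y))-g(A(x))=\int_x^y\dot g(a)\,da$ for all $x,y$.

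**(R)** For each $\varepsilon>0$ there are $\mu>0$ and self-adjoint operators $S(x)$, with $\operatorname{dom}S(x)=\operatorname{dom}A(x)$, such that $\rho_\mu(x)=(S(x)-i\mu)^{-1}$ satisfies
$$\|\rho_\mu(x)-\rho_\mu(y)\|\le\varepsilon|x-y|,\qquad \|(A(x)-S(x))\rho_\mu(x)\|\le\varepsilon\qquad(x,y\in\mathbb R).$$

Condition (T) implies that $g(A(x))$ is norm continuous for every $g\in C_0(\mathbb R)$. Condition (R) holds automatically in the settings of Theorem 2 and Proposition 4 below. For $R\ge1$ put
$$w(R)=\sup\Big\{\int\|\dot g\|_1\,dx:\ \operatorname{supp}g\subset[-R,R],\ \|g\|_{C^2}\le1\Big\},\qquad t_0=\limsup_{R\to\infty}\frac{\log(1+w(R))}{R^2}.$$
Lemma 2.1 shows that $w(R)<\infty$. It also shows that there is a unique real $\xi\in L^1_{\rm loc}(\mathbb R)$ with
$$\int\operatorname{tr}\big(b(A(x))\dot g(x)\big)\,dx=\int b\,g'\,\xi\,d\nu\qquad(g\in C_c^\infty,\ b\text{ bounded Borel}). \tag{1.2}$$
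If $A(x)\to A_\pm$ in the norm resolvent sense, taking $b=1$ gives $\operatorname{tr}(g(A_+)-g(A_-))=\int g'\xi$. Thus $\xi$ is the spectral shift function of $(A_+,A_-)$, with its additive constant fixed by the path.

**Theorem 1.** *Assume (T) and (R). Then $D$ is densely defined and closed, and $D^*=-\frac d{dx}+\mathbf A$ on $\mathcal W$. Moreover:*

*(a) For every $f\in C_c^\infty(\mathbb R)$, the operator $f(H_2)-f(H_1)$ is trace class, and*
$$\operatorname{tr}\big(f(H_2)-f(H_1)\big)=\frac1\pi\iint_{\mathbb R^2} f'(\nu^2+k^2)\,\xi(\nu)\,dk\,d\nu. \tag{1.3}$$
*Equivalently, $(H_2,H_1)$ has a spectral shift function that vanishes on $(-\infty,0)$ and is given by Pushnitski's formula*
$$\xi(s;H_2,H_1)=\frac1\pi\int_{-\sqrt s}^{\sqrt s}\frac{\xi(\nu)\,d\nu}{\sqrt{s-\nu^2}}\qquad\text{for a.e. }s>0.$$

*(b) For $t>t_0$, the operator $e^{-tH_1}-e^{-tH_2}$ is trace class, and*
$$\operatorname{tr}(e^{-tH_1}-e^{-tH_2})=\sqrt{t/\pi}\int e^{-t\nu^2}\xi(\nu)\,d\nu. \tag{1.4}$$
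*The range $t>t_0$ cannot be enlarged in general.*

*(c) If $t_0<\infty$ and $\ell=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_{-\varepsilon}^\varepsilon\xi$ exists, then $W(D)=\ell$.*

Part (a) involves no growth condition at all.

### 1.3. Checking the hypotheses

Consider first paths on a common domain.

**(C)** The operators $A(x)$, $x\in[-\infty,\infty]$, are self-adjoint on one domain $\mathcal D$, which carries the graph norm of $A_-=A(-\infty)$. The map $A:[-\infty,\infty]\to\mathcal B(\mathcal D,\mathcal H)$ is norm continuous. On $\mathbb R$ it is an indefinite strong integral of a function $A'$ with $\|A'\|_{\mathcal D\to\mathcal H}\in L^1_{\rm loc}$.

Put $A_+=A(+\infty)$ and $L=(A_--i)^{-1}$, and define
$$v_*(R)=\int\|LA'(x)P_R(A(x))\|_1\,dx,\qquad v(R)=\int\|LA'(x)P_R(A_-)\|_1\,dx.$$
We regard a segment as a path on $\mathbb R$ that is constant outside $[0,1]$.

**Theorem 2.** *Condition (C) implies (R). Under (C), the following hold.*

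*(a) (T) holds if and only if $v_*(R)<\infty$ for all $R$. In that case $t_0=\limsup R^{-2}\log(1+v_*(R))$. If $t_0=0$, then for all $t>0$*
$$\operatorname{tr}(e^{-tH_1}-e^{-tH_2})=\sqrt{t/\pi}\int_{\mathbb R}\operatorname{tr}\big(e^{-tA(x)^2/2}A'(x)e^{-tA(x)^2/2}\big)\,dx. \tag{1.5}$$

*(b) If $\|A'\|_{\mathcal D\to\mathcal H}\in L^1$, then (T) holds if and only if $v(R)<\infty$ for all $R$. In that case $v_*(R)\le Cv(cR)$ for $R\ge1$, with constants $c,C$ independent of $R$.*

*(c) If $A(x)=A_-+\theta(x)(A_+-A_-)$ with $\theta'\in L^1$, then (T) holds if and only if $g(A_+)-g(A_-)\in\mathcal S_1$ for all $g\in C_c^\infty$.*

*(d) Suppose that (T) holds and that all convex combinations of the $A(x)$, $x\in[-\infty,\infty]$, are self-adjoint on $\mathcal D$. Then the segment from $A_-$ to $A_+$ satisfies (T) and has the same $\xi$. If $t_0=0$, then (1.1) holds for all $t>0$.*

By (c), Pushnitski's formula holds for such straight-line paths whenever the trace formula defining $\xi(\cdot\,;A_+,A_-)$ makes sense. In this sense the hypothesis is optimal. The next statement is immediate from Theorem 2.

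**Corollary 3.** *Assume (C), $\|A'\|_{\mathcal D\to\mathcal H}\in L^1$, and*
$$\int\big\|(A_--i)^{-1}A'(x)e^{-\varepsilon A_-^2}\big\|_1\,dx<\infty\qquad\text{for every }\varepsilon>0.$$
*Then (1.3) holds, and (1.4) and (1.5) hold for all $t>0$. If the perturbations $A(x)-A_-$, $x\in[-\infty,\infty]$, are bounded, then (1.1) holds as well.*

This contains [CLPS, Theorem 6.4]. It shows that parts (iii) and (iv) of [CLPS, Hypothesis 5.1] can be deleted, and that the resolvent power in part (ii) can be replaced by Gaussians.

Theorem 2 also contains [FK, Theorem 1.1]. The hypotheses there imply (C) and $\|\langle A_-\rangle^\alpha P_R(A(x))\|\le CR^\alpha$. Hence $v_*(R)=O(R^\alpha)$ and $t_0=0$. Cut the path into finitely many pieces, each lying in a ball of self-adjoint operators on $\mathcal D$. Applying (d) to each piece and adding gives the polygonal formula.

The domains may also move.

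**Proposition 4.** *Suppose that $r(x)=(A(x)-i)^{-1}$ is $C^1$ in norm, that $\|r'(x)\|\to0$ as $|x|\to\infty$, and that $\int\|r'(x)P_R(A(x))\|_1dx<\infty$ for all $R$. Then (T) and (R) hold.*

For example, take $A(x)=-i\partial_y$ on $\mathbb R\setminus\{0\}$ with the interface condition $u(0+)=\Theta(x)u(0-)$. Here $\Theta(x)$ is a unitary matrix and $\Theta'\in L^1\cap C_0$. The derivative $r'$ is $\Theta'$ tensored with a fixed rank one operator, so the proposition applies.

### 1.4. Quantization of the Witten index

**Theorem 5.** *Assume (T), (R) and $t_0<\infty$, and suppose that $A(x)\to A_\pm$ in the norm resolvent sense. Put $\Delta=(A_+-i)^{-1}-(A_--i)^{-1}$. Suppose that $\ker A_-=0$ and that $\Delta P_1(A_-)=ZA_-P_1(A_-)$ for some $Z\in\mathcal S_1$. Then $\ker A_+$ is finite dimensional, $W(D)$ exists, and*
$$W(D)\in\mathbb Z+\tfrac12\dim\ker A_+.$$

Let $\ell^1(L^2)$ be the space of functions on $\mathbb R^d$ whose $L^2$ norms on the unit lattice cubes are summable. Put $p_j=-i\partial_j$.

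**Corollary 6.** *Let $A_-$ be a free Dirac operator on $\mathbb R^d$, and let $B=V+\sum_j(a_jp_j+p_ja_j)$. Here $V$ and the $a_j$ are Hermitian matrix functions in $\ell^1(L^2)$, $a_j\in W^{1,\infty}$, and $V:H^1\to L^2$ is bounded. Suppose that $A_-+sB$ is self-adjoint on $H^1$ for $0\le s\le1$. Let $A(x)=A_-+\theta(x)B$, where $\theta:\mathbb R\to[0,1]$, $\theta'\in L^1$, $\theta(-\infty)=0$ and $\theta(+\infty)=1$.*

*Then (1.1) holds for all $t>0$, and Pushnitski's formula holds. If $A_-$ is massless and $d\ge3$, then $W(D)$ exists and lies in $\mathbb Z+\frac12\dim\ker(A_-+B)$.*

For $d\ge3$ this covers every Hermitian potential $V\in L^d\cap\ell^1(L^2)$. For $d=3$ it also covers $V=\gamma e^{-|y|}/|y|$ with $|\gamma|<\frac12$, by Hardy's inequality. By comparison, [CLPS] assumes $V\in W^{4d,\infty}\cap\ell^1(L^2)$.

Existence of the Witten index in the massless case was proved in [CGLNSZ] for $d\ge2$. The assumptions there include $V\in W^{4d,\infty}$ and $V=O(|y|^{-d-1-\varepsilon})$. That work also obtains pointwise limits $\xi(0\pm)$. We do not obtain those limits, and our existence statement does not cover $d=2$. To my knowledge the half-integrality is new. It fails for $d=1$, where the index takes every real value [CG+].

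### 1.5. Method and standard tools

We construct a resolvent parametrix modulo $\mathcal S_1$ whose high-energy part is holomorphic. An integrality argument then shows that the trace does not change when the path is slowed down, and we compute it in the adiabatic limit.

Several ingredients have precedents. Adiabatic limits were used for this problem in [CGK]. Formula (1.2) is a form of Birman–Solomyak spectral averaging; compare the trace compatible perturbations of [AS]. The unitaries in Section 2 come from the winding number description of spectral flow [Wa]. The projection in Section 5 is the usual graph-type projection of index theory. Condition (R) is modelled on the Kato–Tanabe condition for evolution equations, and Lemma 6.1 adapts the Sylvester equation argument of Davis and Kahan.

We use four standard facts.

* **(F1)** [Y, §8.5] If $U_\pm$ are unitary and $U_+-U_-\in\mathcal S_1$, there is $\eta\in L^1(0,1)$ with $\operatorname{tr}(\Phi(U_+)-\Phi(U_-))=\int_0^1\eta(y)\frac d{dy}\Phi(e^{2\pi iy})\,dy$ for all $\Phi\in C^\infty(\mathbb T)$.
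* **(F2)** [ASS] A trace class difference of two orthogonal projections has integer trace.
* **(F3)** [Si, Theorem 4.5] $\|a(y)b(-i\nabla)\|_1\le C\|a\|_{\ell^1(L^2)}\|b\|_{\ell^1(L^2)}$.
* **(F4)** (Helffer–Sjöstrand formula, [DS, Chapter 8].) Each $F\in C_c^\infty(-\lambda,\lambda)$ has an extension $\tilde F\in C_c^\infty(\Omega)$, where $\Omega=\{|\operatorname{Re}z|<\lambda,\ |\operatorname{Im}z|<1\}$, with $|\bar\partial\tilde F|\le C\|F\|_{C^7}|\operatorname{Im}z|^6$ for an absolute constant $C$. Put $d\omega_F=\pi^{-1}\bar\partial\tilde F\,d^2z$. Then $F(T)=\int(T-z)^{-1}d\omega_F(z)$ for self-adjoint $T$, and $\omega_F$ annihilates functions holomorphic on $\Omega$.

Since $\mathcal S_1$ is separable, the weakly measurable $\mathcal S_1$-valued functions below are Bochner measurable.

## 2. The spectral shift function of a path

Let $U(x)$ be a path of unitaries that is an indefinite strong integral of $\dot U$, with $\|\dot U\|\in L^1_{\rm loc}$. For $\Phi(\zeta)=\sum c_n\zeta^n\in C^\infty(\mathbb T)$ put $[\Phi]=\sum|nc_n|$ and $\Phi'(\zeta)=\sum nc_n\zeta^{n-1}$.

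The derivative of $U^n$ is $\operatorname{sgn}n$ times a sum of $|n|$ terms of the form $U^j\dot UU^{n-1-j}$. Fix $x$, and let $P$ be an orthogonal projection commuting with $U(x)$ such that $\dot UP\in\mathcal S_1$. Since $\dot U^*=-U^*\dot UU^*$, we have $\|P\dot U\|_1=\|\dot UP\|_1$. Hence
$$\|\Phi(U)^{\boldsymbol\cdot}P\|_1,\ \|P\Phi(U)^{\boldsymbol\cdot}\|_1\le[\Phi]\,\|\dot UP\|_1,\qquad \operatorname{tr}\big(M\Phi(U)^{\boldsymbol\cdot}\big)=\operatorname{tr}\big(M\Phi'(U)\dot U\big) \tag{2.1}$$
for every bounded $M=PMP$ commuting with $U(x)$.

**Lemma 2.1.** *Assume (T). Then $w(R)<\infty$, and there is a unique real $\xi\in L^1_{\rm loc}$ satisfying (1.2). It obeys*
$$\int_{-R}^R|\xi|\le CR\,w(R+1)\qquad(R\ge1). \tag{2.2}$$
*Let $\beta$ be real and smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Put $U_\pm=\lim_{x\to\pm\infty}e^{2\pi i\beta(A(x))}$. Then*
$$\det(U_-^*U_+)=\exp\Big(2\pi i\int\beta'\xi\Big). \tag{2.3}$$

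*Proof.* For such a $\beta$ put $u=e^{2\pi i\beta}$ and $U(x)=u(A(x))$. Since $u-1\in C_c^\infty$, we have $\dot U\in L^1(\mathbb R;\mathcal S_1)$.

First choose $\beta$ with $\beta'>0$ on $(-R-1,R+1)$ and $\beta'=0$ elsewhere. Every smooth $g$ supported in $[-R,R]$ can be written as $\Phi\circ u$ with $[\Phi]\le C_R\|g\|_{C^2}$. By (2.1) with $P=1$, we get $w(R)<\infty$. Also by (2.1), the left side of (1.2) equals $\int bg'\,d\mathfrak m_R$, where $\mathfrak m_R$ is the finite measure
$$\mathfrak m_R(E)=\int\operatorname{tr}\big((1_E/u')(A(x))\,\dot U(x)\big)\,dx,\qquad E\subset[-R,R].$$
The left side of (1.2) does not depend on $R$, and it is real for real $b,g$. So the restrictions of $\mathfrak m_R$ to $(-R,R)$ are consistent and determine a unique real Radon measure $\mathfrak m$.

Taking $b=1$ and using (F1) gives
$$\int g'\,d\mathfrak m=\operatorname{tr}(\Phi(U_+)-\Phi(U_-))=\int g'(\nu)\,\eta(\beta(\nu))\,d\nu.$$
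Thus on $(-R,R)$ the measure $\mathfrak m$ has density $\eta\circ\beta$ plus a constant. This density is $\xi$.

For (2.2), take $b=1_{[-R,R]}\operatorname{sgn}\xi$ in (1.2), and take $g$ supported in $[-R-1,R+1]$ with $g'=1$ on $[-R,R]$ and $\|g\|_{C^2}\le CR$. For (2.3), use Liouville's formula $\det(U_-^*U_+)=\exp\int\operatorname{tr}(U^*\dot U)$ and apply (1.2) with $b=\bar u$ and $g=u-1$. ∎

## 3. Elliptic estimates

In Sections 3–5 we assume (T) and (R). Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, let $\mathsf p=-i\,d/dx$, and put
$$Q=\sigma_1\mathbf A+\sigma_2\mathsf p=\begin{pmatrix}0&-\frac d{dx}+\mathbf A\\ \frac d{dx}+\mathbf A&0\end{pmatrix}\quad\text{on }\mathcal W^2=\mathcal W\oplus\mathcal W.$$
If $\gamma:\mathbb R\to\mathbb R$ is 1-Lipschitz, then $A\circ\gamma$ satisfies (R) with the same $\mu$ for each $\varepsilon$. **The constants in Lemmas 3.1 and 3.2 are therefore uniform over all paths $A\circ\gamma$.**

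**Lemma 3.1.** *The operator $Q$ is self-adjoint. For every $\delta>0$ there is $C_\delta$ such that*
$$(1-\delta)(\|u'\|^2+\|\mathbf Au\|^2)\le\|Qu\|^2+C_\delta\|u\|^2\qquad(u\in\mathcal W^2). \tag{3.1}$$

*Proof.* Take $S$ and $\mu$ from (R) with $\varepsilon\le\frac12$. The space $\mathcal W$ is the same for $S$ and $A$. For $\eta\ge\mu$ put $Z_\eta=(S-i\mu)\rho_\eta=1+i(\eta-\mu)\rho_\eta$. This is a contraction, and
$$\rho_\eta(x)-\rho_\eta(y)=Z_\eta(x)\big(\rho_\mu(x)-\rho_\mu(y)\big)Z_\eta(y). \tag{3.2}$$
So both bounds in (R) persist with $\eta$ in place of $\mu$. The contractions $J_\eta=-i\eta\rho_\eta$ are Lipschitz in $x$, map $H^1$ into $\mathcal W$, and tend strongly to $1$ as $\eta\to\infty$. Hence $\mathcal W$ is dense.

For $a\in\operatorname{dom}S(y)$ and $b\in\operatorname{dom}S(x)$ we have
$$\langle a,S(x)b\rangle-\langle S(y)a,b\rangle=\big\langle(S(y)+i\mu)a,\ (\rho_\mu(y)-\rho_\mu(x))(S(x)-i\mu)b\big\rangle.$$
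Let $u\in\mathcal W$, and take $y=x+h$, $a=u(y)$, $b=u(x)$. Integrate in $x$, divide by $h$, and let $h\to0$. This gives $|2\operatorname{Re}\langle u',\mathbf Su\rangle|\le\varepsilon\|(\mathbf S-i\mu)u\|^2$. For $u\in\mathcal W^2$ put $n(u)^2=\|u'\|^2+\|(\mathbf S-i\mu)u\|^2$. The symmetric operator $Q_S=\sigma_1\mathbf S+\sigma_2\mathsf p$ then satisfies
$$\|(Q_S-i\mu)u\|\ge\sqrt{1-\varepsilon}\;n(u). \tag{3.3}$$

Let $u\in\operatorname{dom}Q_S^*$. Testing against $J_\eta^*y$ with $y\in H^1$ shows that $J_\eta u\in\mathcal W^2$ and
$$Q_SJ_\eta u=J_\eta Q_S^*u-i\sigma_2J_\eta'u.$$
Here $J_\eta'$ is the strong derivative, which exists a.e. By (3.2), $J_\eta'=Z_\eta\rho_\mu'(S-i\mu)J_\eta$, so $\|J_\eta'u\|\le\varepsilon\,n(J_\eta u)$. Now (3.3) gives
$$(\sqrt{1-\varepsilon}-\varepsilon)\,n(J_\eta u)\le\|Q_S^*u\|+\mu\|u\|.$$
Letting $\eta\to\infty$, we obtain $u\in\mathcal W^2$ by weak compactness. Thus $Q_S$ is self-adjoint.

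Finally, $\|(Q-Q_S)u\|\le\varepsilon\,n(u)$ and $\varepsilon<\sqrt{1-\varepsilon}$, so $Q$ is self-adjoint by the Kato–Rellich theorem. Moreover,
$$\|(Q-i\mu)u\|\ge(\sqrt{1-\varepsilon}-\varepsilon)\,n(u)\ge\frac{\sqrt{1-\varepsilon}-\varepsilon}{1+\varepsilon}\big(\|u'\|^2+\|\mathbf Au\|^2\big)^{1/2}.$$
Taking $\varepsilon$ small gives (3.1). ∎

This proves the assertions about $D$ and $D^*$ in Theorem 1. It also gives $Q^2=H_1\oplus H_2$.

Fix $\kappa>1$. Choose real $m_0,\varphi_0,\chi_0\in C_c^\infty(-\kappa,\kappa)$ such that $m_0=2$ on $[-1,1]$, $\varphi_0=1$ near $\operatorname{supp}m_0$, and $\chi_0=1$ on $\operatorname{supp}\varphi_0$. For $\lambda\ge1$ put
$$m(\nu)=\lambda m_0(\nu/\lambda),\qquad\varphi(\nu)=\varphi_0(\nu/\lambda),\qquad\tilde Q=Q+\sigma_3m(\mathbf A).$$

**Lemma 3.2.** *There is $\lambda_0\ge1$ such that $\|\tilde Qu\|^2\ge\frac12\|u'\|^2+(\lambda+2)^2\|u\|^2$ for all $\lambda\ge\lambda_0$ and $u\in\mathcal W^2$.*

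*Proof.* Consider the functions $g\in C_0(\mathbb R)$ for which
$$\sup_{|x-y|\le1/\lambda}\|g(A(x)/\lambda)-g(A(y)/\lambda)\|\to0\qquad(\lambda\to\infty).$$
They form a closed $*$-algebra. It contains $(\nu-i)^{-1}$: for $\lambda\ge\mu$ we have $\lambda\|(A-i\lambda)^{-1}-\rho_\lambda\|\le\varepsilon$, so the supremum is at most $3\varepsilon$. By Stone–Weierstrass the algebra contains $m_0$. Denote the supremum for $m_0$ by $\varepsilon_\lambda$.

Put $\bar m(x)=\lambda\int_x^{x+1/\lambda}m(A(y))\,dy$. Then $\|m(A(x))-\bar m(x)\|\le\lambda\varepsilon_\lambda$ and $\|\bar m'\|\le\lambda^2\varepsilon_\lambda$. Since $\sigma_1$ and $\sigma_3$ anticommute,
$$\|\tilde Qu\|^2=\|Qu\|^2+\|m(\mathbf A)u\|^2-2\operatorname{Re}\langle u',\sigma_1m(\mathbf A)u\rangle.$$
In the last term, replace $m(\mathbf A)$ by $\bar m$ and integrate by parts. This bounds its modulus by
$$2\lambda\varepsilon_\lambda\|u'\|\|u\|+\lambda^2\varepsilon_\lambda\|u\|^2\le\varepsilon_\lambda\|u'\|^2+2\lambda^2\varepsilon_\lambda\|u\|^2.$$
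Let $c_0=\min(\nu^2+m_0(\nu)^2)$, so that $c_0>1$. By (3.1),
$$\|\tilde Qu\|^2\ge(1-\delta-\varepsilon_\lambda)\|u'\|^2+\big[((1-\delta)c_0-2\varepsilon_\lambda)\lambda^2-C_\delta\big]\|u\|^2.$$
Choose $\delta<\frac14$ with $(1-\delta)c_0>1$, and then take $\lambda$ large. ∎

From now on $\lambda\ge\lambda_0$ and $z\in\Omega\setminus\mathbb R$. By Lemma 3.2, $(\tilde Q-z)^{-1}$ extends holomorphically to $\Omega$, with norm at most $1$. Let $E_xu=u(x)$. From $\|u(x)\|^2\le\|u\|\|u'\|$ and the two lemmas,
$$\|E_x(Q-\bar z)^{-1}\|\le C\lambda|\operatorname{Im}z|^{-1},\qquad\|E_x(\tilde Q-z)^{-1}\|\le C\lambda. \tag{3.4}$$
A subscript $\gamma$ refers to the path $A\circ\gamma$. Put $X_\gamma=E_0(Q_\gamma-\bar z)^{-1}$ and $\tilde X_\gamma=E_0(\tilde Q_\gamma-z)^{-1}$.

**Lemma 3.3.** *If 1-Lipschitz maps $\gamma_j$ converge pointwise to $\gamma$, then $X_{\gamma_j}\to X_\gamma$ and $\tilde X_{\gamma_j}\to\tilde X_\gamma$ strongly, and so do the adjoints.*

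*Proof.* By dominated convergence, $g(\mathbf A_{\gamma_j})\to g(\mathbf A_\gamma)$ strongly for $g\in C_0$. Fix $\phi\in L^2$ and put $u_j=(Q_{\gamma_j}-z)^{-1}\phi$. By (3.1), every subsequence has a further subsequence along which $u_j\rightharpoonup u$ in $H^1$ and $(\mathbf A_{\gamma_j}-i)u_j\rightharpoonup y$ in $L^2$.

Then $u=(\mathbf A_\gamma-i)^{-1}y$. Hence $u\in\mathcal W_\gamma^2$ and $(Q_\gamma-z)u=\phi$. So the resolvents converge weakly. Since $\operatorname{Im}z\,\|u_j\|^2=\operatorname{Im}\langle\phi,u_j\rangle$, they converge strongly. The same argument applies to $\bar z$ and to $\tilde Q$.

The operator $E^\delta u=\delta^{-1}\int_0^\delta u$ is bounded on $L^2$, so the lemma holds with $E^\delta$ in place of $E_0$. Since $\|E_0u-E^\delta u\|\le\sqrt\delta\,\|u'\|$, this replacement changes the operators by $O(\sqrt\delta)$ in norm, uniformly in $j$. ∎

## 4. A parametrix modulo the trace class

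Let $\mathsf s(\nu,k)$ be a smooth $2\times2$ matrix function that vanishes for $\nu\notin\operatorname{supp}\varphi$ and satisfies
$$|\mathsf s|:=\max_{j\le4}\,\sup_{\nu,k}\lambda^j(1+|k|)\|\partial_\nu^j\mathsf s(\nu,k)\|<\infty.$$
Expand $\mathsf s$ in a Fourier series in $\nu\in[-\kappa\lambda,\kappa\lambda]$ and multiply by $\chi_0(\nu/\lambda)$. This gives $\mathsf s=\sum_{n\in\mathbb Z}g_n(\nu)c_n(k)$, where $g_n(\nu)=\chi_0(\nu/\lambda)e^{i\pi n\nu/(\kappa\lambda)}$ and
$$\|c_n(k)\|\le\frac{C|\mathsf s|}{(1+|n|)^4(1+|k|)},\qquad\int\|\dot g_n\|_1\le C(1+|n|)^2w(\kappa\lambda). \tag{4.1}$$
Define $\operatorname{Op}(\mathsf s)=\sum_ng_n(\mathbf A)c_n(\mathsf p)$, a norm convergent series. On Schwartz functions,
$$(\operatorname{Op}(\mathsf s)\phi)(x)=(2\pi)^{-1/2}\int e^{ikx}\mathsf s(A(x),k)\hat\phi(k)\,dk.$$

Put $q=\sigma_1\nu+\sigma_2k$, $\mathfrak r=(q-z)^{-1}$ and $\mathsf s_z=\varphi(\nu)\mathfrak r$. We have
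$$\partial_\nu\mathfrak r=-\mathfrak r\sigma_1\mathfrak r,\qquad\|\mathfrak r\|\le|\operatorname{Im}z|^{-1},\qquad|k|\,\|\mathfrak r\|\le\|q\mathfrak r\|\le1+|z|\,\|\mathfrak r\|.$$
Hence $|\mathsf s_z|\le C\lambda^5|\operatorname{Im}z|^{-5}$. Let $c_n^z$ denote the coefficients of $\mathsf s_z$.

**Proposition 4.1.** *For $F\in C_c^\infty(-\lambda,\lambda)$ we have $F(Q)=\operatorname{Op}(F(q))+K_F$, where*
$$K_F=i\iint\big(E_x(Q-\bar z)^{-1}\big)^*\sigma_2\,Y(x,z)\,dx\,d\omega_F(z), \tag{4.2}$$
$$Y(x,z)=\sum_n\dot g_n(x)E_xc_n^z(\mathsf p)-\dot\varphi(x)E_x(\tilde Q-z)^{-1}.$$
*The integral converges in $\mathcal S_1$. With $C$ independent of $\lambda$ and $F$,*
$$\|K_F\|_1\le C\lambda^7w(\kappa\lambda)\|F\|_{C^7}. \tag{4.3}$$

*Proof.* For $u\in\mathcal W^2$, $y\in H^1$ and $g\in C_c^\infty$, integration by parts gives
$$\langle Qu,g(\mathbf A)y\rangle=\langle u,\sigma_1\mathbf Ag(\mathbf A)y+g(\mathbf A)\sigma_2\mathsf py\rangle-i\int\langle u(x),\sigma_2\dot g(x)y(x)\rangle\,dx. \tag{4.4}$$
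This uses only $\dot g\in L^1$; the function $g(\mathbf A)y$ need not belong to $H^1$.

Define
$$\Lambda(z)=\operatorname{Op}(\mathsf s_z)+(1-\varphi(\mathbf A))(\tilde Q-z)^{-1}.$$
Let $\phi\in L^2$. Apply (4.4) with $(g,y)=(g_n,c_n^z(\mathsf p)\phi)$ and sum over $n$, which (4.1) permits. Apply it also with $(g,y)=(\varphi,(\tilde Q-z)^{-1}\phi)$. Since $(q-z)\mathsf s_z=\varphi$ and $(1-\varphi)m=0$, we obtain
$$\langle(Q-\bar z)u,\Lambda(z)\phi\rangle=\langle u,\varphi(\mathbf A)\phi\rangle+\langle u,(1-\varphi(\mathbf A))\phi\rangle-i\int\langle u(x),\sigma_2Y(x,z)\phi\rangle\,dx.$$
As $Q-\bar z$ is surjective, this says that
$$(Q-z)^{-1}=\Lambda(z)+i\int\big(E_x(Q-\bar z)^{-1}\big)^*\sigma_2Y(x,z)\,dx.$$
We have $\|E_xc(\mathsf p)\|\le\|c\|_{L^2}$. So by (3.4) and (4.1), the last integral converges in $\mathcal S_1$, with norm at most $C\lambda^6|\operatorname{Im}z|^{-6}w(\kappa\lambda)$.

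Now integrate against $\omega_F$. The second term of $\Lambda(z)$ is holomorphic on $\Omega$ and contributes zero. The first term gives $\operatorname{Op}(\varphi F(q))$. This equals $\operatorname{Op}(F(q))$, because $F(q)=0$ for $|\nu|\ge\lambda$. The bound (4.3) follows from (F4). ∎

Take $F(y)=f(y^2)$. Then $F(q)=f(\nu^2+k^2)$ is scalar, so the two diagonal blocks of $\operatorname{Op}(F(q))$ coincide. Therefore
$$f(H_1)-f(H_2)=(K_F)_{11}-(K_F)_{22}\in\mathcal S_1,\qquad\operatorname{tr}(f(H_1)-f(H_2))=\operatorname{tr}(\sigma_3K_F). \tag{4.5}$$

## 5. Proof of Theorem 1

### Step 1. Reduction to special functions

Let $\mathcal F$ be the space of smooth compactly supported functions on $[0,\infty)$. Call a real $f\in\mathcal F$ *special* if $f(s)(1-f(s))=s\,b(s)^2$ for some real $b\in\mathcal F$. We claim that the special functions span $\mathcal F$.

Let $\chi\in\mathcal F$ equal $e^{-s}$ on an interval $[0,l]$ and satisfy $0\le\chi<1$ on $(0,\infty)$. Then $\chi^2$ is special, with $b=\chi\sqrt{(1-\chi^2)/s}$, and $\chi^2(0)=1$. So it suffices to treat real $f$ with $f(0)=0$.

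Given such an $f$, choose $l$ with $\operatorname{supp}f\subset[0,l)$ and put $f_\varepsilon=\chi^2+\varepsilon f$. For small $\varepsilon$, the function $f_\varepsilon(1-f_\varepsilon)/s$ is smooth and strictly positive on $[0,l]$. Off $\operatorname{supp}f$ it equals $b^2$. Hence $f_\varepsilon$ is special, which proves the claim.

It is therefore enough to prove (1.3) for a special $f$. Put $F(y)=f(y^2)$ and $G(y)=y\,b(y^2)$. Fix $\lambda\ge\lambda_0$ so large that both are supported in $(-\lambda,\lambda)$.

### Step 2. A continuous family of traces

For $a\in\mathbb R$ and 1-Lipschitz $\gamma$, put
$$\tau(a,z,\gamma)=i\operatorname{tr}_{\mathcal H\oplus\mathcal H}\Big(\sigma_2\Big[\sum_n\dot g_n(a)E_0c_n^z(\mathsf p)-\dot\varphi(a)\tilde X_\gamma\Big]\sigma_3X_\gamma^*\Big).$$
The dots here refer to the original path. By (3.4) and (4.1), $|\operatorname{Im}z|^6|\tau(a,z,\gamma)|$ is bounded by a fixed integrable function of $a$. By Lemma 3.3, for a.e. $a$ the function $\tau$ is continuous under pointwise convergence of $\gamma$.

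Let $\gamma_N(x)=\max(-N,\min(N,x))$. For $N\in[1,\infty]$ and $h\in[0,1]$ define
$$T(N,h)=\int\!\!\int_{-N}^N\tau\big(a,z,\gamma_N(a+h\,\cdot)\big)\,da\,d\omega_F(z).$$
By dominated convergence, $T$ is continuous on $[1,\infty]\times[0,1]$.

For $h>0$, the path $A(\gamma_N(hx))$ satisfies (T), with derivatives $h\,1_{\{|hx|<N\}}\dot g(hx)$. Apply (4.2) and (4.5) to this path. In the integrand, use cyclicity of the trace, translate the point $x$ to the origin, and substitute $a=hx$. The result is
$$T(N,h)=\operatorname{tr}(f(H_1)-f(H_2))\quad\text{for the path }A(\gamma_N(hx)). \tag{5.1}$$
The number we want is $T(\infty,1)$.

### Step 3. Independence of $h$

Fix $N<\infty$ and $0<h\le1$. Let $Q_h$ be the operator $Q$ for the path in (5.1), and put
$$\mathcal P_h=\tfrac12(1-\sigma_3)+\sigma_3F(Q_h)+G(Q_h).$$
The matrix $\sigma_3$ commutes with $F(Q_h)$ and anticommutes with $G(Q_h)$. Also $(2F-1)^2+4G^2=1$, because $f$ is special. Hence $(2\mathcal P_h-1)^2=1$, and $\mathcal P_h$ is an orthogonal projection.

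We claim that $F(Q_h)-F(Q_1)$ and $G(Q_h)-G(Q_1)$ are trace class. By Proposition 4.1, modulo $\mathcal S_1$ each has the form $\sum_n\delta_n(x)c_n(\mathsf p)$. Here the $c_n$ are supported in $[-\lambda,\lambda]$, and
$$\delta_n(x)=g_n(A(\gamma_N(hx)))-g_n(A(\gamma_N(x))).$$
The function $\delta_n$ vanishes outside $I=[-N/h,N/h]$. Therefore
$$\delta_n(x)c_n(\mathsf p)=\int_I\delta_n'(y)\otimes\Big(1_{[y,\infty)}(x)\cdot1_I(x)1_{[-\lambda,\lambda]}(\mathsf p)\cdot c_n(\mathsf p)\Big)\,dy.$$
By (F3), this has trace norm at most $C_{I,\lambda}\|c_n\|_\infty\int\|\dot g_n\|_1$. These bounds are summable by (4.1), which proves the claim.

Since $G(Q_h)-G(Q_1)$ is off-diagonal, (F2) now gives
$$T(N,h)-T(N,1)=\operatorname{tr}(\mathcal P_h-\mathcal P_1)\in\mathbb Z.$$
By continuity in $h$, it follows that $T(N,1)=T(N,0)$. Letting $N\to\infty$ gives $T(\infty,1)=T(\infty,0)$.

### Step 4. The adiabatic limit

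For $N=\infty$ and $h=0$, the map $\gamma$ is the constant $a$. The resolvents of $Q_\gamma$ and $\tilde Q_\gamma$ are then the Fourier multipliers $\mathfrak r(A(a),k)$ and $\tilde{\mathfrak r}(A(a),k)$, where $\tilde{\mathfrak r}=(q+\sigma_3m-z)^{-1}$.

For multipliers with square integrable norms,
$$E_0M_1(\mathsf p)\big(E_0M_2(\mathsf p)\big)^*=\frac1{2\pi}\int M_1(k)M_2(k)^*\,dk.$$
After taking the trace over $\mathbb C^2$, each term of $\tau$ therefore has the form $\operatorname{tr}(\dot g(a)\,\psi(A(a)))$ with a bounded Borel function $\psi$. Applying (1.2) term by term gives
$$\int\tau(a,z,a)\,da=\frac i{2\pi}\iint\operatorname{tr}_{\mathbb C^2}\big(\sigma_2[\partial_\nu\mathsf s_z-\varphi'\tilde{\mathfrak r}]\sigma_3\mathfrak r\big)\,\xi(\nu)\,dk\,d\nu.$$
Since $m=0$ on $\operatorname{supp}\varphi'$, the bracket equals $-\varphi\,\mathfrak r\sigma_1\mathfrak r$.

Put $s=\nu^2+k^2$. Then $\mathfrak r=(q+z)/(s-z^2)$ and $\mathfrak r\sigma_3\mathfrak r=-\sigma_3/(s-z^2)$. Using $\sigma_1\sigma_3\sigma_2=-i$ and $\operatorname{tr}q=0$, we get
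$$\operatorname{tr}_{\mathbb C^2}(\sigma_2\mathfrak r\sigma_1\mathfrak r\sigma_3\mathfrak r)=\frac{2iz}{(s-z^2)^2}.$$
Hence
$$\int\tau(a,z,a)\,da=\frac1\pi\iint\frac{z}{(s-z^2)^2}\,\varphi(\nu)\xi(\nu)\,dk\,d\nu.$$

Now $z/(s-z^2)=\frac12[(\sqrt s-z)^{-1}+(-\sqrt s-z)^{-1}]$, so its integral against $\omega_F$ is $f(s)$. Differentiating in $s$ gives $\int z(s-z^2)^{-2}d\omega_F=-f'(s)$. Fubini's theorem applies, since $|s-z^2|^{-2}\le C|\operatorname{Im}z|^{-4}(1+|k|)^{-4}$. Finally, $\varphi(\nu)=1$ wherever $f'(s)\ne0$. Thus
$$T(\infty,0)=-\frac1\pi\iint f'(\nu^2+k^2)\,\xi(\nu)\,dk\,d\nu.$$
This proves (1.3). Changing variables from $k$ to $s$ gives Pushnitski's formula, and part (a) is proved.

### Step 5. Parts (b) and (c)

Fix a smooth partition of unity $(\zeta_j)_{j\ge0}$ on $\mathbb R$ by even nonnegative functions with uniformly bounded $C^7$ norms. We require $\operatorname{supp}\zeta_j\subset\{j-1\le|y|\le j+1\}$ and $\zeta_0=1$ near $0$.

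Let $t>t_0$, and choose $\kappa>1$ with $\kappa^2t_0<t$. Define $f_j$ by $f_j(y^2)=\zeta_j(y)e^{-ty^2}$. For large $j$, (4.3) and (4.5) with $\lambda=j+2$ give
$$\|f_j(H_1)-f_j(H_2)\|_1\le Cj^{14}e^{-t(j-1)^2}w(\kappa(j+2)).$$
These bounds are summable, so $e^{-tH_1}-e^{-tH_2}\in\mathcal S_1$. By (2.2), $\int e^{-t\nu^2}|\xi|<\infty$. Summing (1.3) over $j$ and integrating in $k$ gives (1.4).

For sharpness, fix $c>0$ and put $d_n=\lceil e^{c(n+1)^2}\rceil$. On $\bigoplus_{n\ge1}\mathbb C^{d_n}$ let $A(x)=\bigoplus_n(n+\theta(x))$, where $\theta(x)=\frac12(1+\tanh x)$. Then (R) holds with $S=A$, and (T) holds with $w(R)\le\sum_{n\le R}d_n$. So $t_0\le c$.

By (1.4), the $n$th block of $e^{-tH_1}-e^{-tH_2}$ has trace $d_n\sqrt{t/\pi}\int_n^{n+1}e^{-t\nu^2}d\nu$. For $0<t\le c$ this is at least $\sqrt{t/\pi}$, so the difference is not trace class. Hence $t_0=c$, and the conclusion of (b) fails for every $0<t\le t_0$.

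For (c), put $M(\varepsilon)=\frac1{2\varepsilon}\int_{-\varepsilon}^\varepsilon\xi$. Integration by parts turns the right side of (1.4) into
$$\frac4{\sqrt\pi}\int_0^\infty y^2e^{-y^2}M(y/\sqrt t)\,dy.$$
By (2.2) and the existence of $\ell$, we have $|M(\varepsilon)|\le Ce^{(t_0+1)\varepsilon^2}$. Dominated convergence gives the limit $\ell$. ∎

## 6. Proofs of Proposition 4 and Theorem 2

Suppose that $r=(A-i)^{-1}$ is an indefinite strong integral of $r'$, with $\|r'\|\in L^1_{\rm loc}$. Let $u(\nu)=(\nu+i)/(\nu-i)$, so that $U=u(A)=1+2ir$. A smooth $g$ supported in $[-R,R]$, with $R\ge1$, equals $\Phi\circ u$ with $[\Phi]\le C\|\Phi\|_{C^2}\le CR^4\|g\|_{C^2}$.

Write $g=g\chi$, where $\chi$ is a cutoff supported in $[-R-1,R+1]$ with $\|\chi\|_{C^2}\le C$. Then $\dot g=\dot g\,\chi(A)+g(A)\dot\chi$, and (2.1) gives
$$\|\dot g(x)\|_1\le CR^4\|g\|_{C^2}\,\|r'(x)P_{R+1}(A(x))\|_1. \tag{6.1}$$

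**Proof of Proposition 4.** Condition (T) follows from (6.1). Approximating $(\nu-i)^{-1}$ uniformly by functions in $C_c^\infty$, we see that $r(y)-r(x)$ is compact. Hence $r'(x)$ is compact.

By (3.2), the derivative of $(A(x)-i\mu)^{-1}$ is $Z_\mu r'Z_\mu$, where now $Z_\mu=(A-i)(A-i\mu)^{-1}$. Its norm is continuous in $x$, vanishes at $\pm\infty$, and is nonincreasing in $\mu\ge1$. It tends to zero as $\mu\to\infty$, because $r'$ is compact and $Z_\mu\to0$ strongly. By Dini's theorem the convergence is uniform in $x$. So (R) holds with $S=A$. ∎

We turn to common domains. Let $A$ range over a compact subset of $\mathcal B(\mathcal D,\mathcal H)$ consisting of self-adjoint operators. Then $L(A-i)$ and $(A-i)^{-1}(A_--i)$ extend to bounded operators that depend continuously on $A$. So, up to uniform constants, the left factor $L$ in a norm can be exchanged for $(A-i)^{-1}$. If $B\in\mathcal B(\mathcal D,\mathcal H)$ is symmetric, then $LB$ extends to a bounded operator of norm $\|BL^*\|=\|B\|_{\mathcal D\to\mathcal H}$. We use the same notation for all these extensions.

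**Lemma 6.1.** *Let $(A_s)_{0\le s\le1}$ be a norm continuous path in $\mathcal B(\mathcal D,\mathcal H)$ of self-adjoint operators. Suppose that $d(R)=\sup_s\|L(A_s-A_0)P_R(A_0)\|_1$ is finite for all $R$. Then there are $c,C$ such that, for all $s$, all $R\ge1$ and all bounded $M$,*
$$\|MP_R(A_s)\|_1\le\|MP_{cR}(A_0)\|_1+C\|M\|\,d(cR).$$

*Proof.* First let $A$ and $\hat A$ be self-adjoint on $\mathcal D$, and suppose that $K=(A-i)^{-1}(\hat A-A)$ has norm at most $\frac16$. Put
$$P=P_{2R}(A),\quad\hat P=P_R(\hat A),\quad X=(1-P)\hat P,\quad N=A^{-1}(1-P),\quad N_1=(A-i)N.$$
Then $\|N\|\le1/(2R)$ and $\|N_1\|\le\frac32$. Multiply the identity $A\hat P=\hat A\hat P-(A-i)K\hat P$ by $N$, and use $\hat P=X+P\hat P$. This gives
$$X=NX(\hat A\hat P)-N_1KX-N_1KP\hat P.$$
The linear map $X\mapsto NX(\hat A\hat P)-N_1KX$ has norm at most $\frac12+\frac14$, both on $\mathcal B(\mathcal H)$ and on $\mathcal S_1$. The Neumann series therefore gives $\|X\|_1\le6\|KP\|_1$. Thus
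$$\|MP_R(\hat A)\|_1\le\|MP_{2R}(A)\|_1+6\|M\|\,\|KP_{2R}(A)\|_1. \tag{6.2}$$

Choose $0=s_0<\dots<s_l=1$ so that (6.2) applies to $A=A_{s_j}$ and $\hat A=A_s$ whenever $s\in[s_j,s_{j+1}]$. In each case $\|KP_R(A_0)\|_1\le Cd(R)$. Suppose that the assertion holds at $s_j$ with $c=2^j$. Apply it to $M$ and to $K$ on the right side of (6.2). This gives the assertion on $[s_j,s_{j+1}]$ with $c=2^{j+1}$, and induction completes the proof. ∎

**Proof of Theorem 2.** To prove (R), let $S$ be a mollification of $A$ in $\mathcal B(\mathcal D,\mathcal H)$. It is symmetric, Lipschitz, and as uniformly close to $A$ as we wish. By compactness, $\|(A(x)-i\mu)^{-1}\|_{\mathcal H\to\mathcal D}$ is bounded uniformly in $x$ and $\mu\ge1$.

So for a fine enough mollification, each $S(x)$ is self-adjoint on $\mathcal D$, and the second bound in (R) holds for all $\mu\ge1$. The resolvent identity gives $\|\rho_\mu(x)-\rho_\mu(y)\|\le C\mu^{-1}\operatorname{Lip}(S)|x-y|$. This is the first bound once $\mu$ is large.

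**(a)** We have $r'=-rA'r$. So if $v_*$ is finite, (6.1) gives (T), with $w(R)\le CR^4v_*(R+1)$.

Conversely, assume (T). Let $g$ be a cutoff equal to $1$ on $[-R,R]$ and supported in $[-R-1,R+1]$, and put $g_1=(\nu-i)g$. Differentiating $g(A)=r\,g_1(A)$ gives $rA'g(A)=r\dot g_1-\dot g$. Hence $v_*(R)\le CR\,w(R+1)$. The two bounds give the formula for $t_0$.

Let $b$ be bounded, Borel and compactly supported, and choose $g\in C_c^\infty$ with $g'=1$ on $\operatorname{supp}b$. Apply the trace identity in (2.1), with $\dot U=-2i\,rA'r$ and $u'=-2i(\nu-i)^{-2}$. It gives $\operatorname{tr}(b(A)^2\dot g)=\operatorname{tr}(b(A)A'b(A))$. By (1.2),
$$\int b^2\xi\,d\nu=\int\operatorname{tr}\big(b(A(x))A'(x)b(A(x))\big)\,dx. \tag{6.3}$$
If $t_0=0$, take $b=1_{[-R,R]}e^{-t\nu^2/2}$ and let $R\to\infty$. The integrand is dominated by the integrable function $C\sum_{j\ge0}e^{-tj^2/2}\|LA'P_{j+1}(A)\|_1$. So (1.5) follows from (1.4).

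**(b)** Suppose that $v$ is finite. Apply Lemma 6.1 to the path on $[-\infty,\infty]$, for which $d(R)\le v(R)$. Take $M=LA'(x)$ and integrate in $x$. This gives $v_*(R)\le Cv(cR)$.

Conversely, assume (T). In the identity
$$LA'g(A_-)=LA'g(A)+LA'\big(g(A_-)-g(A)\big),$$
both terms on the right lie in $L^1(\mathbb R;\mathcal S_1)$. So $v$ is finite.

**(c)** Necessity is clear. For the converse, with $g_1=(\nu-i)g$ we have
$$(A_+-i)^{-1}(A_+-A_-)g(A_-)=\big[g(A_-)-g(A_+)\big]+(A_+-i)^{-1}\big[g_1(A_+)-g_1(A_-)\big]. \tag{6.4}$$
So $v$ is finite, and (b) applies.

**(d)** Put $B_x=A(x)-A_-$ and $A_{s,x}=A_-+sB_x$. Use (6.4) with $A(x)$ in place of $A_+$. It shows that $LB_xP_R(A_-)$ is $\mathcal S_1$-continuous in $x\in[-\infty,\infty]$, with norm at most $CR\,w(R+1)$. By (b), the segment from $A_-$ to $A(x)$ satisfies (T). By (a) and (b), it has $t_0=0$ if the original path does.

Let $\xi_x$ be the function (1.2) for this segment, and let $\eta_x$ be the one for the stopped path $A(\min(\cdot,x))$. The two paths have the same endpoints. Hence $\xi_x-\eta_x$ is a constant by (1.2), and this constant is an integer by (2.3). It vanishes for $x=-\infty$.

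It therefore suffices to show that $\int g^2\xi_x$ and $\int g^2\eta_x$ are continuous in $x$, for one real nonzero $g\in C_c^\infty$. For $\eta_x$ this is clear from (6.3).

We first show that $g(A_{s,x})-g(A_-)$ is $\mathcal S_1$-continuous in $(s,x)$. Let $(s',x')\to(s,x)$ and put $B=A_{s',x'}-A_{s,x}$. Then $\|LB\|\to0$, and $\|LBP_R(A_-)\|_1\to0$ for every $R$. Lemma 6.1, applied to the segment from $A_-$ to $A_{s,x}$, gives $\|LBP_R(A_{s,x})\|_1\to0$. By (6.2), $\|LBP_R(A_{s,x}+yB)\|_1\to0$ uniformly in $y\in[0,1]$. Integrating (6.1) along this short segment proves the continuity.

It follows that
$$LB_xg(A_{s,x})=LB_xg(A_-)+LB_x\big(g(A_{s,x})-g(A_-)\big)$$
is $\mathcal S_1$-continuous. Also $g(A_{s,x})(A_--i)$ is norm continuous. Hence
$$\int g^2\xi_x=\int_0^1\operatorname{tr}\big(g(A_{s,x})B_xg(A_{s,x})\big)\,ds$$
is continuous in $x$. Thus $\xi_\infty=\xi$. If $t_0=0$, formula (1.1) follows from (1.4) and part (a) for the segment. ∎

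## 7. Proofs of Theorem 5 and Corollary 6

**Proof of Theorem 5.** Put $\psi(\nu)=(\nu-i)^{-1}-i=-i\nu/(\nu-i)$, so that $\Delta=\psi(A_+)-\psi(A_-)$. For $g\in C_c^\infty$ and $g_2=g/(\nu-i)$, condition (T) gives
$$g(A_+)\Delta=[g_2(A_+)-g_2(A_-)]-[g(A_+)-g(A_-)](A_--i)^{-1}\in\mathcal S_1.$$
The function $\nu/\psi$ is bounded on $[-1,1]$, and $1/\psi$ is bounded off $[-1,1]$. Together with the hypothesis on $\Delta P_1(A_-)$, this gives
$$P_1(A_+)\Delta=Z_1\psi(A_-)\quad\text{for some }Z_1\in\mathcal S_1. \tag{7.1}$$
Let $\Pi_0$ be the projection onto $\ker A_+$. Then $\Pi_0Z_1\psi(A_-)=\Pi_0\Delta=-\Pi_0\psi(A_-)$. Since $\psi(A_-)$ has dense range, $\Pi_0=-\Pi_0Z_1$. So $n_0=\dim\ker A_+$ is finite.

*Step 1: a low-energy estimate.* We claim that, for $0<\varepsilon\le\frac12$ and smooth $g$ supported in $[-1,1]$,
$$\|g(A_+/\varepsilon)-g(A_-/\varepsilon)-g(0)\Pi_0\|_1\le\delta(\varepsilon)\|g\|_{C^2}, \tag{7.2}$$
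where $\delta$ is bounded and $\delta(\varepsilon)\to0$ as $\varepsilon\to0$.

Put $P=P_{2\varepsilon}(A_-)$ and $\Pi=P_\varepsilon(A_+)-\Pi_0$. Both projections tend strongly to zero as $\varepsilon\to0$. The operator in (7.2) equals
$$\big(g(A_+/\varepsilon)-g(A_-/\varepsilon)\big)P+g(A_+/\varepsilon)\Pi(1-P)-g(0)\Pi_0P.$$

For the first term, write $g(\nu/\varepsilon)=\Phi\big(\frac{\nu+i}{\nu-i}\big)$. The first and second angular derivatives of $\Phi$ have $L^2$ norms at most $C\varepsilon^{-1/2}\|g\|_{C^2}$ and $C\varepsilon^{-3/2}\|g\|_{C^2}$. Splitting the Fourier series at $|n|=1/\varepsilon$ and using Cauchy–Schwarz gives $[\Phi]\le C\varepsilon^{-1}\|g\|_{C^2}$. The Cayley transforms of $A_\pm$ differ by $2i\Delta$. Telescoping their powers bounds the trace norm of the first term by
$$2[\Phi]\,\|\Delta P\|_1=2[\Phi]\,\|ZPA_-P\|_1\le C\|g\|_{C^2}\|ZP\|_1.$$

For the second term, put $X=\Pi(1-P)$. By (7.1),
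$$X=\big(\psi(A_+)\Pi\big)\,X\,\big(\psi(A_-)^{-1}(1-P)\big)-\Pi Z_1(1-P).$$
The norms of the two factors surrounding $X$ have product at most $\frac12\sqrt{1+4\varepsilon^2}<\frac34$. The Neumann series gives $\|X\|_1\le4\|\Pi Z_1\|_1$.

Thus (7.2) holds with $\delta(\varepsilon)=C(\|ZP\|_1+\|\Pi Z_1\|_1+\|\Pi_0P\|_1)$.

*Step 2: a determinant.* Choose a real smooth $\beta$ with $\beta=0$ on $(-\infty,-1]$, $\beta=1$ on $[1,\infty)$, and $\beta(0)=\frac12$. Put
$$U_\pm^\varepsilon=e^{2\pi i\beta(A_\pm/\varepsilon)},\qquad I(\varepsilon)=\int\beta'(\nu)\,\xi(\varepsilon\nu)\,d\nu.$$
By (7.2), $U_+^\varepsilon-U_-^\varepsilon\to-2\Pi_0$ in $\mathcal S_1$. Since $\ker A_-=0$, we also have $(U_-^\varepsilon)^*\to1$ strongly. So (2.3) gives
$$e^{2\pi iI(\varepsilon)}=\det\big((U_-^\varepsilon)^*U_+^\varepsilon\big)\to\det(1-2\Pi_0)=(-1)^{n_0}.$$
The function $I$ is real and continuous for $\varepsilon>0$. It therefore converges, as $\varepsilon\to0$, to a point of $\mathbb Z+n_0/2$.

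*Step 3: the Gaussian.* Put $\varepsilon=t^{-1/2}$ and $g=\frac12(1+\operatorname{erf})-\beta$. Then $g(0)=0$, and $g$ and its derivatives have Gaussian decay. With the partition of unity from Section 5, formula (1.4) reads
$$\operatorname{tr}(e^{-tH_1}-e^{-tH_2})=I(\varepsilon)+\sum_{j\ge0}\int(g\zeta_j)'(\nu)\,\xi(\varepsilon\nu)\,d\nu.$$
The $j$th integral is the trace of $(g\zeta_j)(A_+/\varepsilon)-(g\zeta_j)(A_-/\varepsilon)$. If $(j+1)\varepsilon\le\frac12$, then (7.2) bounds it by $\delta((j+1)\varepsilon)(j+1)^2\|g\zeta_j\|_{C^2}$. The sum of these terms tends to zero by dominated convergence.

For large $t$, the remaining terms contribute at most $C\sqrt t\int_{|\nu|\ge1/4}e^{-t\nu^2}|\xi|\,d\nu$. This tends to zero by (2.2), since $t_0<\infty$. Hence $W(D)=\lim_{\varepsilon\to0}I(\varepsilon)\in\mathbb Z+n_0/2$. ∎

**Proof of Corollary 6.** Condition (C) holds, and $\|A'\|_{\mathcal D\to\mathcal H}\in L^1$. The operators $Lp_j$ are bounded, so (F3) gives $\|LBP_R(A_-)\|_1=O(R^{d+1})$. By Theorem 2, (T) and (R) hold with $t_0=0$. Theorem 2(d) gives (1.1), and Theorem 1(a) gives Pushnitski's formula.

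In the massless case $\ker A_-=0$. The operator $A_-^{-1}P_1(A_-)$ is a Fourier multiplier whose symbol has norm $|k|^{-1}1_{\{|k|\le1\}}$. This symbol belongs to $\ell^1(L^2)$ when $d\ge3$. By (F3), the operator
$$Z=-(A_+-i)^{-1}B\,A_-^{-1}P_1(A_-)\,L$$
extends to a trace class operator. The resolvent identity gives $\Delta P_1(A_-)=ZA_-P_1(A_-)$, so Theorem 5 applies. ∎
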